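\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{\vspace{-0.7cm} $F$-free subdigraphs with large minimum out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is avoidable if, for each $k$, every digraph with large enough minimum out-degree has an $F$-free subdigraph with minimum out-degree at least $k$. As a directed counterpart of Thomassen's girth conjecture, Christoph, Janzer, Petrova and Steiner asked which digraphs are avoidable, and conjectured that all orientations of odd cycles are. We prove that $F$ is avoidable whenever it contains a cycle with unequal numbers of forward and backward arcs. This confirms their conjecture and, as the converse is known, completes the characterisation. After a short proof of this result, we show that minimum out-degree $O(gk+g^3\log g)$ is enough to remove all such cycles of length at most $g$ at once. This bound is optimal up to a constant factor when $k\geq g^2\log g$.
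\end{abstract}

\section{Introduction}
In 1983, Thomassen~\cite{T83} conjectured that every graph of sufficiently large average degree has a subgraph whose average degree and girth both exceed any prescribed value. K\"uhn and Osthus~\cite{KO} proved this for girth 6, and Montgomery, Pokrovskiy and Sudakov~\cite{MPS} later brought their bound down from a double to a single exponential. Christoph, Janzer, Petrova and Steiner~\cite{CJPS} recently began a systematic study of the same question for digraphs. They call a digraph $F$ \emph{avoidable} if, for each $k$, there is some $d_F(k)$ such that every digraph with minimum out-degree at least $d_F(k)$ has an $F$-free subdigraph with minimum out-degree at least $k$. The main open problem in~\cite{CJPS} is to determine the avoidable digraphs. In particular, it is conjectured there that every orientation of an odd cycle is avoidable~\cite[Conjecture~6.1]{CJPS}.

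Call an oriented cycle \emph{balanced} if, going once around it, we traverse as many arcs forwards as backwards, and \emph{unbalanced} otherwise. Every orientation of an odd cycle is unbalanced. When the in-degrees of the host digraph are not too large, short unbalanced cycles can be removed by an argument of Alon and Linial~\cite{AL}. Label the vertices randomly with elements of $\Z_{g+1}$, and keep the arcs along which the label increases by one. All surviving cycles of length at most $g$ are balanced, and the local lemma shows that, with positive probability, every vertex keeps many out-neighbours.

For general digraphs no such labelling need exist. Thomassen~\cite{T85} constructed digraphs with arbitrarily large minimum out-degree and no even directed cycle, and these do not even have a bipartite subdigraph with positive minimum out-degree. Thus odd cycles, which cause no trouble in graphs, are a real obstacle here. Alon~\cite{A} showed that one can always pass to a tripartite subdigraph, but this alone does not exclude odd cycles of any length.

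So far, only a few oriented cycles have been shown to be avoidable. Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} proved this for directed cycles, Christoph, Janzer, Petrova and Steiner~\cite{CJPS} for all orientations of $C_3$ and $C_5$, and Lei, Wang, Xu and Yang~\cite{LWXY} for the remaining unbalanced orientation of $C_4$. The last two proofs use minimum out-degree at least $k^{8000}$. In the other direction, answering a question from~\cite{CJPS}, Lei, Wang, Xu and Yang~\cite[Theorem~1.1]{LWXY} proved that no digraph with a height function is avoidable. Here, a \emph{height function} is a map from the vertices to $\Z$ which increases by exactly one along every arc. By defining heights along a spanning forest, one sees that a digraph has a height function if and only if all its cycles are balanced. We show that every other digraph is avoidable, through the following result.

\begin{theorem}\label{main}
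There is a constant $c>0$ such that, for all $k\geq 1$ and $g\geq 2$, every digraph with minimum out-degree at least $cg(k+g^2\log g)$ has a spanning subdigraph with minimum out-degree at least $k$ and no unbalanced cycle of length at most $g$.
\end{theorem}

Taking $g=|F|$, and using the theorem from~\cite{LWXY} for the `only if' part, we obtain the full characterisation.

\begin{corollary}\label{char}
A digraph $F$ is avoidable if and only if it contains an unbalanced cycle, and in this case one can take $d_F(k)=O_F(k)$. In particular, every orientation of an odd cycle is avoidable.
\end{corollary}

Complete digraphs show that the bound in Theorem~\ref{main} has the right order in both parameters as soon as $k\geq g^2\log g$.

\begin{theorem}\label{lower}
Let $k\geq 1$, $g\geq 2$ and $d<gk/2$. In the complete digraph with out-degree $d$, every subdigraph with minimum out-degree at least $k$ has an unbalanced cycle of length at most $g$.
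\end{theorem}

We remove the cycles by finding a subdigraph with a homomorphism to a suitable fixed digraph $H$. The results of Thomassen and Alon above say that $H$ cannot be the complete digraph on two vertices, but can be the one on three. We determine exactly which targets are possible. Call a digraph \emph{primitive} if it is strongly connected and the lengths of its directed cycles have greatest common divisor 1.

\begin{theorem}\label{hom}
Let $H$ be a digraph.
\begin{enumerate}[label=(\arabic*)]
\item If $H$ has a primitive subdigraph, then there is some $c_H$ such that, for all $k\geq 1$, every digraph with minimum out-degree at least $c_Hk$ has a spanning subdigraph with minimum out-degree at least $k$ and a homomorphism to $H$.
\item Otherwise, there are digraphs with arbitrarily large minimum out-degree in which no subdigraph with positive minimum out-degree has a homomorphism to $H$.
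\end{enumerate}
\end{theorem}

Our starting point is the idea behind the single exponential bound of Montgomery, Pokrovskiy and Sudakov. They pass to a subgraph which either has maximum degree polynomial in its average degree, or is an extremely lopsided bipartite graph~\cite[Lemma~3.1]{MPS}. Random sampling deals with the first case, while in the second the lopsidedness itself does the work. We prove a dichotomy of this kind for minimum out-degree (Lemma~\ref{twocases}), in which vertex weights take the place of the sizes of the two vertex classes.

\vspace{0.25cm}
\noindent{\bf Notation.}\, Digraphs are finite and non-empty, with no loops or parallel arcs. Two opposite arcs are allowed, and form an unbalanced cycle of length 2. We write $uv$ for the arc from $u$ to $v$, $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and $|D|$, $\delta^+(D)$ and $\Delta^-(D)$ for the order, minimum out-degree and maximum in-degree of $D$. A digraph is \emph{$r$-out-regular} if all its out-degrees equal $r$. Paths and walks are always directed, and their length is their number of arcs. A digraph is \emph{acyclic} if it has no directed cycle. In that case its vertices can be listed \emph{sinks first}, that is, with each vertex after all its out-neighbours. We write $D\to H$ if there is a homomorphism from $D$ to $H$, meaning a map $\phi:V(D)\to V(H)$ which takes arcs to arcs, and we call $\phi(v)$ the \emph{label} of $v$. Logarithms are natural.

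\section{Cubic upper bound}\label{seccubic}
We begin with a short argument which gives Theorem~\ref{hom}(1), and also Theorem~\ref{main} with a cubic loss in $g$. This is already enough for Corollary~\ref{char}.

\begin{theorem}\label{short}
There is a constant $c>0$ such that the following holds for all $k,\ell\geq 1$. Let $H$ be a digraph with $h$ vertices which has a walk of length exactly $\ell$ from $a$ to $b$, for all $a,b\in V(H)$. Then every digraph with minimum out-degree at least $ch\ell(k+\log (h\ell))$ has a spanning subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to H$.
\end{theorem}

It is a standard fact that every primitive digraph satisfies this hypothesis for some $\ell$, so Theorem~\ref{hom}(1) follows. To remove unbalanced cycles, we use as our target the digraph $B_g$ consisting of two directed cycles, of lengths $g+1$ and $g+2$, with exactly one vertex in common.

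\begin{lemma}\label{eight}
If $g\geq 2$ and $D\to B_g$, then every cycle of length at most $g$ in $D$ is balanced.
\end{lemma}
\begin{proof}
The image of such a cycle has at most $g$ vertices, so it is an oriented forest and has a height function. Composing this with the homomorphism gives a height function on the cycle.
\end{proof}

Every integer which is at least $g(g+1)$ is a sum of terms equal to $g+1$ or $g+2$. Hence Theorem~\ref{short} applies to $B_g$ with $h=2g+2$ and $\ell=(g+1)(g+2)$, and gives the conclusion of Theorem~\ref{main} from minimum out-degree $O(g^3(k+\log g))$.

To prove Theorem~\ref{short}, we first weight the vertices. The weights below are those of Katz~\cite{K}. Similar weights, coming from the Perron--Frobenius theorem, were used for digraph partitions in~\cite{A}.

\begin{lemma}\label{weights}
Let $d\geq 1$ and let $D$ be $d$-out-regular. Then there is a function $w:V(D)\to(0,\infty)$ such that $\sum_{u\in N^-(v)}w(u)\leq 2d\cdot w(v)$ for each vertex $v$.
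\end{lemma}
\begin{proof}
Let $p_i(v)$ be the number of walks of length $i$ ending at $v$, and let $w(v)=\sum_{i\geq 0}p_i(v)/(2d)^i$. This converges, as $p_i(v)\leq |D|d^i$. Since $p_0(v)=1$ and $p_{i+1}(v)=\sum_{u\in N^-(v)}p_i(u)$, we have $w(v)=1+\frac1{2d}\sum_{u\in N^-(v)}w(u)$.
\end{proof}

Along an arc the weight can fall by a factor of at most $2d$, although it may rise by any amount. Moreover, only boundedly many of the arcs entering a vertex can fail to rise steeply. These two facts lead to our dichotomy.

\begin{lemma}\label{twocases}
Let $r,\ell\geq 1$ be integers and let $\Delta=(6r)^{2\ell+1}$. Every digraph with minimum out-degree at least $3r$ has an $r$-out-regular subdigraph $D$ such that either
\begin{enumerate}[label=(\arabic*)]
\item $\Delta^-(D)\leq \Delta$, or
\item there are a set $S\subset V(D)$ and a function $\rho:V(D)\to\Z$, called the rank, such that
\begin{enumerate}[label=(\alph*)]
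\item $D-S$ has no directed cycle,
\item $\rho(v)\geq\rho(u)+2$ for each arc $uv$ with $u\in S$,
\item $|\rho(v)-\rho(u)|\leq 1$ for each arc $uv$ with $u\notin S$, and each vertex has at most $\Delta$ in-neighbours outside $S$, and
\item if $\rho(v)\leq\rho(u)-2$, then every path from $u$ to $v$ has length greater than $\ell$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Delete arcs to obtain a $3r$-out-regular digraph $D_0$, and take $w$ from Lemma~\ref{weights}. Let $M=(6r)^\ell$, and define the integer $\rho(v)$ by $M^{\rho(v)}\leq w(v)<M^{\rho(v)+1}$. If $\rho(v)\leq \rho(u)-2$, then $w(v)<w(u)/M$. As the weight falls by a factor of at most $6r$ along each arc, (d) holds in $D_0$. In particular, the rank falls by at most one along each arc.

Call an arc $uv$ \emph{steep} if $\rho(v)\geq\rho(u)+2$, and \emph{flat} otherwise. If $uv$ is flat, then $|\rho(v)-\rho(u)|\leq 1$ and $w(u)>w(v)/M^2$. The in-neighbours of $v$ have total weight at most $6r\cdot w(v)$, so at most $6rM^2=\Delta$ flat arcs enter $v$.

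Let $S$ be the set of vertices which send at least $r$ steep arcs. Start a list with the vertices of $S$ and, for as long as possible, append an unlisted vertex which sends at least $r$ flat arcs to listed vertices. Let $U$ be the set of vertices which are never listed.

Suppose that $U\neq\emptyset$. Each vertex of $U$ sends more than $2r$ flat arcs, and fewer than $r$ of these leave $U$. Keeping, for each vertex of $U$, exactly $r$ flat arcs into $U$ gives a digraph on $U$ which satisfies (1).

If $U=\emptyset$, then let each vertex of $S$ keep $r$ steep arcs, and each other vertex keep $r$ flat arcs to vertices earlier in the list. The resulting digraph satisfies (2).
\end{proof}

For case (1) we use the local lemma, as in~\cite{AL}. We allow non-uniform distributions, since they will be needed in Section~\ref{secmain}.

\begin{lemma}\label{rounding}
Let $h,k,r,\Delta\geq 1$ and $\mu\geq\max\{2k,8\log(3hr\Delta)\}$. Let $N_1,\ldots,N_m$ be subsets of a finite set $X$, each of size at most $r$, with each $x\in X$ in at most $\Delta$ of them. For each $x\in X$, let $p_x$ be a probability distribution on a common set of $h$ labels. Then we can give each $x\in X$ a label in the support of $p_x$ so that, whenever $\sum_{x\in N_i}p_x(b)\geq\mu$, at least $k$ elements of $N_i$ have label $b$.
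\end{lemma}
\begin{proof}
Label each $x$ independently according to $p_x$. For each pair $(i,b)$ with $\sum_{x\in N_i}p_x(b)\geq\mu$, let $Y_{i,b}$ be the number of elements of $N_i$ with label $b$. By Chernoff's bound,
\[
\Prob(Y_{i,b}<k)\leq\Prob(Y_{i,b}<\E Y_{i,b}/2)\leq e^{-\mu/8}\leq \frac{1}{3hr\Delta}.
\]
Each event $\{Y_{i,b}<k\}$ shares a variable with at most $hr\Delta$ such events, including itself. As $e<3$, by the Lov\'asz local lemma (see~\cite{AS}), with positive probability none of them occurs.
\end{proof}

\begin{corollary}\label{regular}
Let $H$ be a digraph with $h$ vertices and $\delta^+(H)\geq 1$. Let $D$ be $r$-out-regular with $\Delta^-(D)\leq\Delta$, where $r/h\geq\max\{2k,8\log(3hr\Delta)\}$. Then $D$ has a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to H$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{rounding} to the out-neighbourhoods in $D$, with $\mu=r/h$ and each $p_x$ uniform on $V(H)$. Every vertex then has at least $k$ out-neighbours with each label. Keep the arcs which are mapped to arcs of $H$.
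\end{proof}

To check the condition on $r$, we will use that, if $h\leq r$ and $\Delta=(6r)^{2\ell+1}$, then
\begin{equation}\label{logbound}
8\log(3hr\Delta)\leq 8(2\ell+3)\log(6r)\leq 40\ell\log(6r).
\end{equation}

In case (2), every directed cycle has to descend slowly at some point, to make up for its steep arcs. Along this descent there is enough time to steer the labels to a value fixed in advance. The first step of the proof, in which each vertex keeps only out-neighbours of one type, is a variant of the typing argument in~\cite{CJPS}.

\begin{lemma}\label{steer}
Let $H$, $h$ and $\ell$ be as in Theorem~\ref{short}, and let $r\geq(\ell+2)hk$. If $D$ is $r$-out-regular and satisfies (2) in Lemma~\ref{twocases}, then $D$ has a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to H$.
\end{lemma}
\begin{proof}
We define $t:V(D)\to\{0,\ldots,\ell+1\}$ as follows. Let $t(v)=0$ for each $v\in S$. Using (a), go through the vertices $u$ of $D-S$ sinks first. Let $j$ be a most common value of $t$ on $N^+(u)$, delete the arcs from $u$ to vertices with any other value, and let $t(u)=\min\{j+1,\ell+1\}$. The resulting spanning subdigraph $D_1$ has $\delta^+(D_1)\geq hk$. Moreover, if $1\leq t(u)\leq\ell$, then $t(v)=t(u)-1$ for each arc $uv$ of $D_1$. Let $T=\{v:t(v)=\ell\}$.

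We claim that every directed cycle $C$ of $D_1$ meets $T$. By (a), $C$ meets $S$. Choose $x\in V(C)\cap S$ with the largest rank, let $u$ be its successor on $C$, and follow $C$ from $u$ until first reaching a vertex $y\in S$. By (b), we have $\rho(y)\leq\rho(x)\leq\rho(u)-2$, so by (d) this path has length greater than $\ell$. Going back along it from $y$, the values of $t$ begin $0,1,\ldots,\ell$. This proves the claim.

Fix $a\in V(H)$, and let $R_i$ be the set of ends of the walks of length $i$ from $a$. Thus $R_0=\{a\}$ and $R_\ell=V(H)$. We will label the vertices so that
\begin{equation}\label{invariant}
\phi(v)\in R_{\ell-t(v)}\quad\text{whenever }t(v)\leq\ell.
\end{equation}
Give every vertex of $T$ the label $a$, and then go through the vertices $u$ of the acyclic digraph $D_1-T$ sinks first. When we reach $u$, all its out-neighbours in $D_1$ are labelled, and at least $k$ of them have the same label $b$. If $1\leq t(u)\leq\ell-1$, then $b\in R_{\ell-t(u)+1}$ by \eqref{invariant}, and we let $\phi(u)$ be an in-neighbour of $b$ in $R_{\ell-t(u)}$. If $t(u)\in\{0,\ell+1\}$, we let $\phi(u)$ be any in-neighbour of $b$. In both cases \eqref{invariant} is maintained.

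Let $D'$ consist of the arcs of $D_1$ which $\phi$ maps to arcs of $H$. Each vertex outside $T$ keeps at least $k$ out-neighbours. A vertex of $T$ keeps all of them, as by \eqref{invariant} their labels lie in $R_1=N^+(a)$.
\end{proof}

Finally, at little extra cost, the subdigraph can be made spanning.

\begin{lemma}\label{spanning}
Let $H$ be a digraph with $h$ vertices, each of which has an in-neighbour. Suppose that every digraph with minimum out-degree at least $d$ has a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to H$. Then every digraph $D$ with $\delta^+(D)\geq d+hk$ has a spanning subdigraph with these properties.
\end{lemma}
\begin{proof}
Take such a subdigraph $D'$ of $D$ whose vertex set $U$ is as large as possible, and suppose that $U\neq V(D)$. If some $v\notin U$ has at least $hk$ out-neighbours in $U$, then $k$ of them have the same label $b$. We can then add $v$ and these $k$ arcs to $D'$, labelling $v$ with an in-neighbour of $b$. Otherwise $\delta^+(D-U)\geq d$, and we can add to $D'$ a suitable subdigraph of $D-U$. Both cases contradict the choice of $D'$.
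\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
As $H$ has no loops, $h\geq 2$. Choose an integer $r=O(h\ell(k+\log(h\ell)))$ with $r\geq 3h\ell k$ and $r\geq 40h\ell\log(6r)$. Given a digraph with minimum out-degree at least $3r$, apply Lemma~\ref{twocases}. Using Corollary~\ref{regular} and \eqref{logbound} in case (1), and Lemma~\ref{steer} in case (2), we find a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to H$. By Lemma~\ref{spanning}, minimum out-degree $3r+hk$ is enough to make it spanning.
\end{proof}

\section{Proof of the main result}\label{secmain}
We now turn to Theorem~\ref{main}. The proof of Lemma~\ref{steer} loses a factor of about $\ell\approx g^2$ in the out-degree, because each vertex near $S$ has to know its exact distance from $S$. To avoid this, we replace $T$ by a set $Z$ which is only known to be far from $S$, and this costs just a factor of 3 (see Lemma~\ref{far}). Without exact distances we can no longer steer the labels to a single value. Instead, we let them spread out. Each vertex takes a random label from a set of options, and these sets grow as we move away from $S$, until the vertices of $Z$ see every label and may choose their own freely. The difficulty is that the out-neighbours of a vertex can have very different sets of options. We therefore work with a target digraph for which these sets are intervals in a cycle, and show that mixing intervals costs only a constant factor (see Lemma~\ref{popular}). At the end, we convert the labelling into a homomorphism to $B_g$ (see Lemma~\ref{lift}).

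First, we find the set $Z$.

\begin{lemma}\label{far}
Let $D$ be $3s$-out-regular and satisfy (2) in Lemma~\ref{twocases}. Then there are an $s$-out-regular spanning subdigraph $D_1\subset D$ and a partition $V(D)\setminus S=A\cup Z$ such that
\begin{enumerate}[label=(\roman*)]
\item every path in $D_1$ from $Z$ to $S$ has length greater than $\ell$, and
\item if $D_1$ has a path from $u$ to $v$ whose vertices, except possibly $v$, lie in $A$, then $\rho(v)\geq\rho(u)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $u\in S$, let $\lambda(u)=\rho(u)$ and keep any $s$ arcs leaving $u$. Then go through the vertices $u$ of $D-S$ sinks first. For each $v\in N^+(u)$, consider the element of $\{\rho(u)-2,\rho(u)-1,\rho(u)\}$ which is closest to $\lambda(v)$. Keep $s$ arcs $uv$ for which this element is the same, and call it $\lambda(u)$. This defines $D_1$. For each arc $uv$ of $D_1$ with $u\notin S$, we have
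\begin{equation}\label{mono}
\lambda(v)\leq\lambda(u)\ \text{ if }\lambda(u)<\rho(u),\qquad\text{and}\qquad \lambda(v)\geq\lambda(u)\ \text{ if }\lambda(u)>\rho(u)-2.
\end{equation}
Let $Z=\{u:\lambda(u)=\rho(u)-2\}$ and $A=V(D)\setminus(S\cup Z)$.

Every path in $D_1$ from a vertex $u$ to $S$ contains a vertex of rank at most $\lambda(u)$. Indeed, if $\lambda(u)=\rho(u)$, we can take $u$ itself. Otherwise $u\notin S$, and we use the first part of \eqref{mono} and induction on the length of the path. For $u\in Z$, this and (d) give (i).

Along a non-trivial path as in (ii), $\lambda$ does not decrease, by the second part of \eqref{mono}. Hence $\rho(v)\geq\lambda(v)\geq\lambda(u)\geq\rho(u)-1$.
\end{proof}

Our new target is the digraph of Wielandt~\cite{W}, a directed cycle with one chord. For $n\geq 4$, let $W_n$ have vertex set $\Z_n$, an arc from $j+1$ to $j$ for each $j\in\Z_n$, and one further arc from $0$ to $-2$. An \emph{interval} is a non-empty set of cyclically consecutive elements of $\Z_n$, possibly $\Z_n$ itself. For an interval $I$, let $\Gamma(I)$ be the set of vertices of $W_n$ with an out-neighbour in $I$. Under repeated applications of $\Gamma$, an interval grows until it covers the cycle.

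\begin{lemma}\label{growth}
If $I$ is an interval, then $\Gamma(I)$ is an interval, and $\Gamma^j(I)=\Z_n$ for all $j\geq n^2$.
\end{lemma}
\begin{proof}
If $-2\notin I$, then $\Gamma(I)=I+1$. Otherwise $\Gamma(I)=(I+1)\cup\{0\}$, which is an interval because $-1\in I+1$. Suppose that $I\neq\Z_n$, and let $y$ be the element with $y\in I$ and $y+1\notin I$. Applying $\Gamma$ either increases the size of $I$ or shifts $I$ by one, and it increases the size when $y=-2$. Thus the size increases at least once in every $n$ applications, until it equals $n$.
\end{proof}

Next, we show that in any mixture of uniform distributions on intervals, one of the intervals consists entirely of likely points.

\begin{lemma}\label{popular}
Let $I_1,\ldots,I_s$ be intervals in $\Z_n$, and let $\sigma(b)=\sum_{i:\,b\in I_i}1/|I_i|$ for each $b\in\Z_n$. Then there is some $j$ such that $\sigma(b)\geq s/(2n)$ for every $b\in I_j$.
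\end{lemma}
\begin{proof}
Suppose not, so that $X=\{b:\sigma(b)<s/(2n)\}$ meets every $I_i$. For each $b\in X$, let $J_b$ consist of $b$ and the points which can be reached from $b$, moving around $\Z_n$ in either direction, without visiting another element of $X$. Each point lies in at most two of these sets, so $\sum_{b\in X}|J_b|\leq 2n$. From any point of $I_i$, we can move inside $I_i$ until we first meet $X$. Therefore, $I_i\subset\bigcup_{b\in I_i\cap X}J_b$, and hence
\[
s\leq\sum_{i=1}^s\frac1{|I_i|}\sum_{b\in I_i\cap X}|J_b|=\sum_{b\in X}|J_b|\,\sigma(b)<2n\cdot\frac{s}{2n}=s,
\]
a contradiction.
\end{proof}

With these three lemmas, we can find a homomorphism to $W_n$ while losing only a factor of $O(n)$ in the out-degree.

\begin{lemma}\label{wielandt}
Let $n\geq 4$ and $k\geq 1$, and let $r$ be a multiple of $3$ with $r\geq 36nk$ and $r\geq 720n^3\log(6r)$. Then every digraph with minimum out-degree at least $3r$ has a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to W_n$.
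\end{lemma}
\begin{proof}
Let $\ell=n^2$, $\Delta=(6r)^{2\ell+1}$, $s=r/3$ and $\mu=s/(6n)$. By \eqref{logbound}, we have $\mu\geq\max\{2k,8\log(3nr\Delta)\}$. Apply Lemma~\ref{twocases}. In case (1) we are done by Corollary~\ref{regular}, so suppose that (2) holds, and take $D_1$, $A$ and $Z$ from Lemma~\ref{far}. From now on, all neighbourhoods and paths are taken in $D_1$.

We will give each vertex $u$ an interval $I(u)$, and afterwards a label $\phi(u)\in I(u)$. Once all the out-neighbours of $u$ have intervals, we write
\[
\sigma_u(b)=\sum_{v\in N^+(u):\,b\in I(v)}\frac1{|I(v)|}.
\]
The intervals are assigned by the following rules, and are never changed.
\begin{itemize}
\item If $u\in Z$, let $I(u)=\Z_n$.
\item If $u\in S$ and all its out-neighbours have \emph{labels}, choose a label $b$ which appears on at least $s/n\geq k$ of them, and let $I(u)=\{b+1\}$.
\item If $u\in A$ and all its out-neighbours have \emph{intervals}, use Lemma~\ref{popular} to choose $u^*\in N^+(u)$ such that $\sigma_u(b)\geq s/(2n)$ for every $b\in I(u^*)$, and let $I(u)=\Gamma(I(u^*))$.
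\end{itemize}

The labels are assigned one rank at a time, starting from the highest. Suppose that every vertex of rank greater than $i$ has a label, and apply the rules for as long as possible. By (b), every vertex of $S$ with rank at least $i-1$ now has an interval. We claim that so does every vertex of rank $i$. If $u$ is a counterexample, then $u\in A$. Each vertex of $A$ without an interval has an out-neighbour without an interval, and by (a) there is no directed cycle inside $A$. Hence there is a path from $u$, through $A$, to a vertex $v\in S$ without an interval. By (ii) in Lemma~\ref{far}, $\rho(v)\geq i-1$, a contradiction.

Now apply Lemma~\ref{rounding} to the set $X$ of vertices of rank $i$ and its subsets $N^+(u)\cap X$, $u\notin S$, with $p_x$ uniform on $I(x)$. This is possible as, by (c), each vertex lies in at most $\Delta$ of these subsets. We obtain labels for the vertices of rank $i$, and move on to the next rank.

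When every vertex is labelled, let $D'$ consist of the arcs of $D_1$ which $\phi$ maps to arcs of $W_n$. By the second rule, each vertex of $S$ has out-degree at least $k$ in $D'$. Let $u\notin S$. By (c), its out-neighbours have at most three different ranks. Thus, if $\sigma_u(b)\geq s/(2n)$, then the out-neighbours of some single rank contribute at least $\mu$ to $\sigma_u(b)$, and so at least $k$ of them have label $b$. It is therefore enough to find an out-neighbour $b$ of $\phi(u)$ in $W_n$ with $\sigma_u(b)\geq s/(2n)$.

If $u\in A$, then $\phi(u)\in\Gamma(I(u^*))$. Hence $\phi(u)$ has an out-neighbour $b\in I(u^*)$, and this $b$ is as required by the choice of $u^*$.

If $u\in Z$, take any $v\in N^+(u)$ and follow the path $v,v^*,v^{**},\ldots$ until it first reaches a vertex $y\notin A$, after $j\geq 0$ steps say. Then $I(v)=\Gamma^j(I(y))$. If $y\in Z$, then $I(y)=\Z_n$, while if $y\in S$, then $j\geq\ell=n^2$ by (i) in Lemma~\ref{far}. In either case, using Lemma~\ref{growth}, $I(v)=\Z_n$. Thus $\sigma_u(b)=s/n$ for every $b$, and we can take $b=\phi(u)-1$.
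\end{proof}

The chord of $W_n$ lies in a triangle, so Lemma~\ref{wielandt} does not yet exclude short unbalanced cycles. However, we can pull the two directed cycles of $W_n$ apart by halving the out-degree.

\begin{lemma}\label{lift}
Let $g\geq 2$. If $\delta^+(D)\geq 2k$ and $D\to W_{g+2}$, then $D$ has a spanning subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to B_g$.
\end{lemma}
\begin{proof}
Write the labels as $0,1,\ldots,g+1$. The out-neighbours of a vertex with label $0$ have label $g$ or $g+1$. Let each vertex with label $0$ choose a most common one of these two labels among its out-neighbours, call it its \emph{type}, and keep only the arcs to vertices with that label. Then, for $j=1,\ldots,g-1$ in turn, let each vertex with label $j$ take a most common type among its out-neighbours (which all have label $j-1$), and keep only the arcs to vertices of that type. Vertices with label $g$ or $g+1$ keep all their arcs. The resulting digraph $D'$ has $\delta^+(D')\geq k$.

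Map each vertex with label $j\leq g-1$ and type $\tau$ to $(j,\tau)$, and each other vertex to its label. This is a homomorphism from $D'$ to the union of the two directed cycles
\[
g,\,(g-1,g),\,\ldots,\,(0,g),\,g\qquad\text{and}\qquad g,\,(g-1,g+1),\,\ldots,\,(0,g+1),\,g+1,\,g,
\]
which is a copy of $B_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=g+2$, and choose a multiple $r$ of 3 with $r\geq 72nk$, $r\geq 720n^3\log(6r)$ and $r=O(gk+g^3\log g)$. By Lemma~\ref{wielandt}, applied with $2k$ in place of $k$, and Lemma~\ref{lift}, every digraph with minimum out-degree at least $3r$ has a subdigraph $D'$ with $\delta^+(D')\geq k$ and $D'\to B_g$. By Lemma~\ref{spanning}, if the minimum out-degree is at least $3r+(2g+2)k$, then $D'$ can be taken to be spanning. By Lemma~\ref{eight}, $D'$ has no unbalanced cycle of length at most $g$.
\end{proof}

\section{Lower bounds}
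It remains to prove Theorem~\ref{lower} and Theorem~\ref{hom}(2). The first holds because, in the absence of short unbalanced cycles, short walks of different lengths from one vertex must end in different places.

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that $D$ has at most $d+1$ vertices, $\delta^+(D)\geq k$, and no unbalanced cycle of length at most $g$. Fix $v\in V(D)$, let $t=\lceil g/2\rceil$ and, for $0\leq i\leq t$, let $N_i$ be the set of ends of the walks of length $i$ from $v$. Then $|N_i|\geq k$ for each $i\geq 1$. If $N_i$ meets $N_j$ for some $i<j$, then the union of two corresponding walks has no height function, and so contains an unbalanced cycle. This is impossible, as the union has at most $2t-1\leq g$ arcs. Thus the sets $N_i$ are disjoint, and $d+1\geq 1+tk\geq 1+gk/2$, a contradiction.
\end{proof}

For Theorem~\ref{hom}(2), we need a version of Thomassen's example~\cite{T85} for an arbitrary modulus. This comes from a standard construction, an out-tree with arcs from the leaves back to their ancestors (cf.~\cite{DMMS}).

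\begin{lemma}\label{tree}
For all $d,q\geq 1$, there is a $d$-out-regular digraph in which the length of every directed cycle is congruent to $1$ modulo $q$.
\end{lemma}
\begin{proof}
Take a complete $d$-ary tree of depth $dq$, directed away from its root. Add arcs from each leaf to its ancestors at distances $q,2q,\ldots,dq$. Given a directed cycle, follow it from a vertex $v$ of least depth. It runs down the tree to a leaf, and then moves to an ancestor of that leaf. This ancestor is at least as deep as $v$, so it has already been visited, and must therefore be $v$. Hence the length of the cycle is $jq+1$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Part (1) was deduced from Theorem~\ref{short} in Section~\ref{seccubic}. For (2), take the digraph from Lemma~\ref{tree} with $q=|H|!$ and $d$ arbitrary. Suppose that some subdigraph with positive minimum out-degree has a homomorphism to $H$. This subdigraph contains a directed cycle, whose image is a closed walk of length $1$ modulo $q$ in some strong component $H'$ of $H$. Let $p$ be the greatest common divisor of the lengths of the directed cycles in $H'$. Then $p$ divides the length of the walk, and $p$ divides $q$ as $p\leq|H|$. Thus $p=1$ and $H'$ is primitive, a contradiction.
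\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Let $f(k,g)$ be the least minimum out-degree which guarantees a subdigraph with minimum out-degree at least $k$ and no unbalanced cycle of length at most $g$. We have shown that $f(k,g)=\Theta(gk)$ when $k\geq g^2\log g$. We do not know whether this holds for all $k$. For example, our bounds on $f(2,g)$ are $\Omega(g)$ and $O(g^3\log g)$.
\item Christoph, Janzer, Petrova and Steiner~\cite{CJPS} also raised the question of avoidability when the host digraph is Eulerian. By Corollary~\ref{char}, only digraphs $F$ with a height function are left to consider. Lei, Wang, Xu and Yang~\cite{LWXY} showed that exactly one of the two balanced orientations of $C_4$ can be avoided in this setting, so the answer there must depend on more than balance.
\item Theorem~\ref{hom} gives no control over which vertices of $H$ are used as labels. Such control is the issue in the splitting problem of Alon and of Stiebitz (see~\cite{A}), which asks whether large enough minimum out-degree forces two vertex-disjoint subdigraphs with minimum out-degree at least $k$. By Lemma~\ref{rounding}, the answer is yes in case (1) of Lemma~\ref{twocases}, provided that $r$ is large in terms of $k$ and $\ell$. It would be interesting to know whether the structure in case (2) can be used as well.
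\end{itemize}

\end{document}
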